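\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\shD}{\mathcal{D}_{\CC}}
\newcommand{\shI}{\mathcal{I}_{\CC}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\Pmix}{\mathcal{P}_{\mathrm{mix}}}
\newcommand{\fot}{\mathfrak{t}}
\newcommand{\fok}{\mathfrak{k}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hess}{\operatorname{Hess}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Geodesic rays with T-symmetry: a short proof]
{A short proof of the Leung--Wang theorem\\ on geodesic rays with T-symmetry}
\author{Claude}
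\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a Hamiltonian torus action by isometries on a K\"ahler manifold $(M,\omega,J)$ and a strictly convex function of its moment map, Leung and Wang produced compatible complex structures $J_t$, $t\ge0$. These form a geodesic ray if $M$ is compact, and their polarizations $\shP_t$ tend to a mixed polarization. We derive their results from the formula $\shP_t=(1+itN)\shP_J$, in which $N$ is an explicit endomorphism of $TM$ with $N^2=0$. The proof needs no slice theorem, no local K\"ahler potentials and no gluing.
\end{abstract}

\maketitle

\section{Introduction}

One way to compare the geometric quantizations defined by two polarizations is to join the polarizations by a path. On a K\"ahler manifold with torus symmetry, Leung and Wang \cite{LW1} found such a path. It starts at the K\"ahler polarization $\shP_J$, follows a geodesic ray of K\"ahler metrics, and ends at a singular mixed polarization $\Pmix$. In this paper we write the path down by one global formula and use it to give a short proof of their results.

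The toric case goes back to Baier, Florentino, Mour\~ao and Nunes \cite{BFMN}, who worked with symplectic potentials. For the general case, \cite{LW1} combines the imaginary time flow of Mour\~ao and Nunes \cite{MN}, Sjamaar's holomorphic slice theorem \cite{Sj}, and the invariant K\"ahler potentials of Burns and Guillemin \cite{BG}. No result from these papers is assumed below.

Our setting is the following. Compactness is required only where it is stated.
\begin{enumerate}
\item[$(*_0)$:] A torus $T$ of dimension $n$ acts effectively by holomorphic isometries on a connected K\"ahler manifold $(M,\omega,J)$ of real dimension $2m$, with moment map $\mu:M\to\fot^*$.
\end{enumerate}
Write $\xi^\#$ for the vector field generated by $\xi\in\fot$. Let $\shI\subset TM\otimes\CC$ be the pointwise span of these fields, let $\shD=(\Ker d\mu)\otimes\CC$, and let $\check M$ be the open dense set where the orbits have dimension $n$. With $\shP_J=T^{0,1}M$, put
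\[
\Pmix=(\shP_J\cap\shD)\oplus\shI .
\]
The four theorems below contain Theorems 1.1--1.4 of \cite{LW1}.

\begin{theorem}[Theorem \ref{thm-mix}]
Assume $(*_0)$. Then $\Pmix$ is a singular polarization, of real rank $n$ on $\check M$.
\end{theorem}

The path depends on one more choice.
\begin{enumerate}
\item[$(*)$:] In addition to $(*_0)$, a smooth function $\varphi:\fot^*\to\RR$ is given which is strictly convex, meaning that its Hessian is positive definite. We write $X_\varphi$ for the Hamiltonian vector field of $h=\varphi\circ\mu$.
\end{enumerate}
Regard $d\varphi$ as a map $\fot^*\to\fot$, and define
\begin{equation}\label{eq-N}
\nu=d\varphi\circ\mu:M\to\fot,\qquad Nv=\big(d\nu(v)\big)^\#_p\quad(v\in T_pM).
\end{equation}

\begin{theorem}[Theorem \ref{thm-J}]
Assume $(*)$ and let $t\ge0$. Applying $e^{-itX_\varphi}$ to $J$-holomorphic coordinates that diagonalize the action yields a complex structure $J_t$ on $M$. The triple $(M,\omega,J_t)$ is K\"ahler, and its polarization is
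\begin{equation}\label{eq-P}
\shP_t=(1+itN)\,\shP_J .
\end{equation}
\end{theorem}

To see where \eqref{eq-P} comes from, note that the flow of $X_\varphi$ at real time $s$ is $p\mapsto\exp(s\nu(p))\cdot p$. It pulls $\shP_J$ back to $(1-sN)\shP_J$, and in this expression one may put $s=-it$. In \cite{LW1}, $J_t$ is first built on slices, and the pieces are glued by a commuting formula for Lie series. We take \eqref{eq-P} as the definition, so there is nothing to glue. Nondegeneracy and positivity for all $t\ge0$ then come from a single identity.

\begin{theorem}[Theorems \ref{thm-psi} and \ref{thm-geo}]
Assume $(*)$ with $M$ compact. There is a unique family of biholomorphisms $\psi_t:(M,J_t)\to(M,J)$ acting as $e^{-itX_\varphi}$ on coordinates, namely
\[
\psi_t(p)=\exp(-it\,\nu(p))\cdot p .
\]
The metrics $g_t=\omega(\cdot,J_t\cdot)$, $0\le t<\infty$, form a complete geodesic ray of K\"ahler metrics.
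\end{theorem}

The geodesic equation follows by differentiating this formula in $t$.

\begin{theorem}[Theorem \ref{thm-lim}]
Assume $(*)$. At every $p\in M$ we have $(\shP_t)_p\to(\Pmix)_p$ as $t\to\infty$, in the Lagrangian Grassmannian of $T_pM\otimes\CC$.
\end{theorem}

The reason is that $1+itN$ fixes $\shP_J\cap\shD$, while on a complement the term $itN$, with image $\shI$, dominates. Points with large stabilizer need no separate treatment.

Several ingredients come from earlier work. The evaluation \eqref{eq-zt} of the Lie series is the one in \cite{LW1}. Formula \eqref{eq-P} is a closed form, for our Hamiltonians, of the series $e^{\tau\shL_X}\shP_J$ in \cite[\S4]{MN}, and it has the shape of a nilpotent orbit in Hodge theory \cite{Sc}. The map $\psi_t$ is the analogue of the Legendre maps used for cotangent bundles of compact groups and symmetric spaces \cite{KMN,BHKMN,BFHMN}. The link between such Moser maps and geodesics is due to Semmes \cite{Se} and Donaldson \cite{Do}; see also \cite[\S2.3]{BHKMN}. Applications of the theorem to quantization appear in \cite{LW2} and in the recent paper \cite{WY}, both of which rely on the construction by slices.

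\section{Preliminaries}

This section fixes conventions and provides the coordinates to which the flow will be applied. We assume $(*_0)$, and extend all tensors and linear maps complex linearly.

\subsection{Hamiltonian action}
Our conventions are $\omega(\cdot,X_f)=df$ and $g=\omega(\cdot,J\cdot)$. They give
\begin{equation}\label{eq-grad}
\nabla f=-JX_f,\qquad \shL_{\nabla f}\,\omega=-d(df\circ J)=2i\partial\bar\partial f .
\end{equation}
The moment map is $T$-invariant, and $\xi^\#$ is the Hamiltonian vector field of $\mu^\xi=\langle\mu,\xi\rangle$. Hence at every point
\begin{equation}\label{eq-ID}
\shI\subset\shD=\shI^{\perp},
\end{equation}
where $\perp$ denotes the $\omega$-orthogonal.

\subsection{Polarizations}\label{sec-pol}
A Lagrangian subspace $P\subset T_pM\otimes\CC$ is \emph{positive} if $i\omega(v,\bar v)>0$ for all nonzero $v\in P$. The positive Lagrangians are exactly the $(0,1)$-spaces of the linear complex structures $J'$ compatible with $\omega$. Indeed, positivity forces $P\cap\bar P=0$, and $i\omega(v,\bar v)=2\omega(x,J'x)$ for $v=x+iJ'x$.

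Thus $\shP_J$ is positive, whereas $\omega(v,\bar v)=0$ for $v\in\shI$. This gives the first of the following relations (compare \cite{GS}), and the second is its $\omega$-orthogonal:
\begin{equation}\label{eq-trans}
\shP_J\cap\shI=0,\qquad \shP_J+\shD=TM\otimes\CC .
\end{equation}

\begin{definition}[\cite{LW1}]
A family $\shP$ of subspaces $\shP_p\subset T_pM\otimes\CC$ is a \emph{singular polarization} if
\begin{enumerate}
\item[(a)] over $\check M$ it is a smooth Lagrangian subbundle, whose \emph{real rank} $\dim(\shP\cap\bar\shP\cap TM)$ is constant;
\item[(b)] the smooth complex vector fields on $M$ with values in $\shP$ are closed under the Lie bracket.
\end{enumerate}
\end{definition}

\subsection{Geodesics}
For compact $M$, a path of K\"ahler forms $\omega_t=\omega+i\partial\bar\partial\kappa_t$ on $(M,J)$ is a \emph{geodesic} of the Mabuchi metric \cite{Ma,Se,Do} if
\begin{equation}\label{eq-geo}
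\ddot\kappa_t=\tfrac12\,|\nabla^t\dot\kappa_t|_t^2 ,
\end{equation}
with gradient and norm taken in the metric of $\omega_t$. It is a \emph{complete ray} if it is defined for all $t\ge0$.

\subsection{Weight charts}
A \emph{weight chart} is a system of local $J$-holomorphic coordinates $z=(z_1,\dots,z_m)$ such that, for some $\lambda_1,\dots,\lambda_m\in\fot^*$,
\begin{equation}\label{eq-weight}
\xi^\#z_j=i\lambda_j(\xi)\,z_j\qquad(\xi\in\fot).
\end{equation}
The coordinates on the local models of \cite{LW1} are of this kind. Since we do not ask the domain to be $T$-invariant, such charts can be obtained by Bochner's averaging trick \cite{Bo}.

\begin{lemma}\label{lem-chart}
Let $p\in M$ have stabilizer algebra $\fok$, and put $r=n-\dim\fok$. There is a weight chart around $p$ such that, for each $l>r$, we have $z_l(p)=0$ and $\lambda_l$ vanishes on a complement of $\fok$.
\end{lemma}

\begin{proof}
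Let $K$ be the torus with Lie algebra $\fok$, and let $\xi_1,\dots,\xi_r$ span a complement of $\fok$. The $(1,0)$-parts of the $\xi_a^\#$ are commuting holomorphic vector fields, independent at $p$ by \eqref{eq-trans}. So there are holomorphic coordinates $w_j$ centred at $p$ with
\begin{equation}\label{eq-box}
\xi_a^\#w_j=\delta_{aj}\qquad(1\le a\le r,\ 1\le j\le m).
\end{equation}
The covectors $dw_l(p)$, $l>r$, span the annihilator of $(\shP_J+\shI)_p$, which is $K$-invariant. After a linear change of these $w_l$ we may assume $\gamma^*dw_l(p)=\chi_l(\gamma)\,dw_l(p)$ for characters $\chi_l$ of $K$. Put $\chi_j=1$ for $j\le r$, and on a small metric ball about $p$ replace each $w_j$ by
\[
\int_K\chi_j(\gamma)^{-1}\,w_j\circ\gamma\;d\gamma ,
\]
where $d\gamma$ is the Haar probability measure. Now $w_j\circ\gamma=\chi_j(\gamma)w_j$. The averaging preserves \eqref{eq-box}, because $T$ is abelian. It also preserves $w_j(p)=0$ and the covectors $dw_l(p)$, $l>r$. Hence the $w_j$ are still coordinates near $p$. Take $z_j=e^{iw_j}$ for $j\le r$, and $z_l=w_l$ for $l>r$.
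\end{proof}

\section{Main results}

\subsection{The polarization $\Pmix$}

\begin{theorem}\label{thm-mix}
Assume $(*_0)$. Then $\Pmix$ is a singular polarization, of real rank $n$ on $\check M$. It is Lagrangian at every point of $M$.
\end{theorem}

\begin{proof}
Fix $p$, with $\fok$ and $r$ as in Lemma \ref{lem-chart}. By \eqref{eq-trans}, the sum defining $(\Pmix)_p$ is direct and its summands have dimensions $m-r$ and $r$. By \eqref{eq-ID} it is isotropic, hence Lagrangian. On $\check M$ the dimensions are constant, so $\Pmix$ is smooth there. If $v=x+y$ is real, with $x\in\shP_J\cap\shD$ and $y\in\shI$, then $0=\omega(v,\bar v)=\omega(x,\bar x)$, so $x=0$. The real rank is therefore $r$, which equals $n$ on $\check M$.

For (b), let $u,v$ be smooth fields with values in $\Pmix=\shD\cap(\shP_J+\shI)$. Both annihilate $\mu$, so $[u,v]$ lies in $\shD$. In the chart of Lemma \ref{lem-chart}, $(\shP_J+\shI)_p$ is the common kernel of the $dz_l$, $l>r$. By the symmetry between $u$ and $v$, it suffices to prove $u(vz_l)(p)=0$ for $l>r$.

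By \eqref{eq-weight}, $vz_l$ vanishes on $Z=\{z_l=0\}$, and it vanishes identically if $\lambda_l=0$. If $\lambda_l\ne0$, choose $\eta\in\fok$ with $\lambda_l(\eta)=1$, and let $L$ be the linearization of $\eta^\#$ at its zero $p$. Differentiating $d\mu^\eta(u)=0$ at $p$ shows that $u_p$ lies in the kernel of the symmetric form $\Hess_p\mu^\eta=\omega(\cdot,L\,\cdot)$, so $Lu_p=0$. Since $dz_l\circ L=i\,dz_l$ and $d\bar z_l\circ L=-i\,d\bar z_l$, we get $u_p\in T_pZ\otimes\CC$. Thus $u(vz_l)(p)=0$.
\end{proof}

\subsection{The complex structures $J_t$}
From now on we assume $(*)$. With $\nu$ and $N$ as in \eqref{eq-N}, the chain rule gives $(X_\varphi)_p=\nu(p)^\#_p$, and
\[
B(u,v):=\omega(u,Nv)=\langle d\mu(u),d\nu(v)\rangle=\Hess\varphi\,\big(d\mu(u),d\mu(v)\big)
\]
is a real, symmetric, positive semidefinite form.

\begin{lemma}\label{lem-N}
At every point, $\Ker N=\shD$, $N\shP_J=\Im N=\shI$ and $N^2=0$. For $a,b\in\CC$,
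\begin{equation}\label{eq-key}
\omega\big((1+aN)u,(1+bN)v\big)=\omega(u,v)+(b-a)B(u,v).
\end{equation}
\end{lemma}

\begin{proof}
If $d\mu(v)=0$ then $Nv=0$. If $Nv=0$ then $B(\bar v,v)=0$, and $d\mu(v)=0$ by strict convexity. So $\Ker N=\shD$. The inclusion $\Im N\subset\shI$ is then an equality by dimension, and \eqref{eq-ID} and \eqref{eq-trans} give $N^2=0$ and $N\shP_J=\Im N$. To get \eqref{eq-key}, expand the left side using $\omega(Nu,v)=-B(u,v)$ and $\omega(Nu,Nv)=0$.
\end{proof}

\begin{theorem}\label{thm-J}
For $t\ge0$, the bundle $\shP_t=(1+itN)\shP_J$ is the $(0,1)$-bundle of a complex structure $J_t$, and $(M,\omega,J_t)$ is K\"ahler. For any weight chart $z$, the Lie series $e^{\tau X_\varphi}z_j=\sum_k\tau^kX_\varphi^kz_j/k!$ converge absolutely and locally uniformly in the point and in $\tau\in\CC$. The functions
\begin{equation}\label{eq-zt}
z_j^t:=e^{-itX_\varphi}z_j=e^{t\lambda_j(\nu)}z_j
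\end{equation}
are $J_t$-holomorphic coordinates near each point of the chart.
\end{theorem}

\begin{proof}
The map $1+itN$ has inverse $1-itN$ and preserves $\omega$ by \eqref{eq-key}. So $\shP_t$ is a smooth Lagrangian subbundle. For $0\ne v\in\shP_J$ and $w=(1+itN)v$, the same identity gives
\[
i\omega(w,\bar w)=i\omega(v,\bar v)+2tB(v,\bar v)>0 .
\]
By \S\ref{sec-pol}, $\shP_t$ is the $(0,1)$-bundle of an almost complex structure $J_t$ compatible with $\omega$.

We have $X_\varphi z_j=i\lambda_j(\nu)z_j$, and $X_\varphi\nu=0$ because $\nu$ is $T$-invariant. Hence $X_\varphi^kz_j=(i\lambda_j(\nu))^kz_j$, which gives the convergence and \eqref{eq-zt}. Since $dz_j\circ N=iz_j\,\lambda_j(d\nu)$ by \eqref{eq-weight},
\[
dz_j^t=e^{t\lambda_j(\nu)}\big(dz_j+tz_j\,\lambda_j(d\nu)\big)=e^{t\lambda_j(\nu)}\,dz_j\circ(1-itN).
\]
So the $dz_j^t$ are independent and annihilate $\shP_t$. In other words they form a basis of the $(1,0)$-forms of $J_t$, and $z^t$ is a $J_t$-holomorphic local diffeomorphism to $\CC^m$. Weight charts cover $M$ by Lemma \ref{lem-chart}, so $J_t$ is integrable.
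\end{proof}

\subsection{The biholomorphisms $\psi_t$ and the geodesic ray}
In this subsection $M$ is compact. The fields $\xi^\#+J\eta^\#$, for $\xi,\eta\in\fot$, are then complete, preserve $J$ and commute. Their time-one flows $\Phi_{\xi+i\eta}$ define a holomorphic action of the additive group $\fot\otimes\CC$. We set
\[
\psi_t(p)=\Phi_{-it\nu(p)}(p).
\]

A biholomorphism can be composed with any element of $T$, so uniqueness refers to the normalization $z\circ\psi_t=z^t$ of \cite{MN,LW1}. As $\psi_t(p)$ may leave the chart, we spell this out. A continuous family of maps $(\psi_t)_{t\ge0}$ starting at the identity \emph{acts as $e^{-itX_\varphi}$ on coordinates} if every weight chart $z$ around any point $p$ continues analytically along $t\mapsto\psi_t(p)$, and the continuation satisfies $z\circ\psi_t=z^t$ near $p$.

\begin{theorem}\label{thm-psi}
Each $\psi_t$, $t\ge0$, is a $T$-equivariant biholomorphism $(M,J_t)\to(M,J)$. The family $(\psi_t)$ is the only one that acts as $e^{-itX_\varphi}$ on coordinates.
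\end{theorem}

\begin{proof}
Equivariance holds because $\nu$ is invariant. Let $z$ be a weight chart around $p$. Integrating \eqref{eq-weight} gives $z_j(\Phi_\zeta q)=e^{i\lambda_j(\zeta)}z_j(q)$ for $(\zeta,q)$ near $(0,p)$. Therefore, for any $\zeta_0$, the functions $\tilde z_j=e^{i\lambda_j(\zeta_0)}z_j\circ\Phi_{-\zeta_0}$ form a $J$-holomorphic chart around $\Phi_{\zeta_0}p$, with
\[
\tilde z_j(\Phi_\zeta q)=e^{i\lambda_j(\zeta)}z_j(q)\qquad\text{for $(\zeta,q)$ near $(\zeta_0,p)$.}
\]
The right side does not involve $\zeta_0$. So for $\zeta_0=-it\nu(p)$ these charts continue $z$ along $t\mapsto\psi_t(p)$. Putting $\zeta=-it\nu(q)$ gives $\tilde z\circ\psi_t=z^t$ near $p$.

This is the normalization, and by Theorem \ref{thm-J} it also shows that $\psi_t$ is a local biholomorphism $(M,J_t)\to(M,J)$. Being proper, $\psi_t$ is a covering. Being homotopic to the identity, it is surjective on $\pi_1$, so it has one sheet.

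Let $(\psi'_t)$ be another normalized family, and suppose $\psi'_t(p)=\psi_t(p)$ for $0\le t\le t_0$. For $t$ near $t_0$, the chart $\tilde z$ around $\psi_{t_0}(p)$ takes the same value $z^t(p)$ at $\psi'_t(p)$ and at $\psi_t(p)$. The agreement therefore extends beyond $t_0$, and by continuity it holds for all $t$.
\end{proof}

Through $\psi_t$, the metric $g_t$ becomes the K\"ahler metric on $(M,J)$ with form $\omega_t=(\psi_t^{-1})^*\omega$. Put $h_t=h\circ\psi_t^{-1}$.

\begin{theorem}\label{thm-geo}
The path $(\omega_t)_{t\ge0}$ is a complete geodesic ray, with potentials $\kappa_t=-2\int_0^th_s\,ds$.
\end{theorem}

\begin{proof}
The $\omega_t$-Hamiltonian vector field of $h_t$ is $(\psi_t)_*X_\varphi$. By equivariance, its value at $\psi_t(p)$ is $\nu(p)^\#_{\psi_t(p)}$. So \eqref{eq-grad} gives
\[
\partial_t\psi_t(p)=-J\,\nu(p)^\#_{\psi_t(p)}=(\nabla^th_t)_{\psi_t(p)} .
\]
Differentiating $\psi_t^*\omega_t=\omega$ and $\psi_t^*h_t=h$ in $t$, we obtain
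\[
\dot\omega_t=-\shL_{\nabla^th_t}\,\omega_t=-2i\partial\bar\partial h_t,
\qquad
\dot h_t=-|\nabla^th_t|_t^2 .
\]
The first equation integrates to $\omega_t=\omega+i\partial\bar\partial\kappa_t$. The second is \eqref{eq-geo}.
\end{proof}

\begin{remark}
Theorem \ref{thm-psi} and the computation above remain valid for noncompact $M$, provided the fields $J\xi^\#$ are complete. Only the properness of $\psi_t$ needs an argument. Subtracting a linear function from $\varphi$ composes $\psi_t$ with a fixed $\Phi_\zeta$, so we may assume $d\varphi(0)=0$. Then $\varphi$ has compact sublevel sets. The point $\psi_t(p)$ is reached from $p$ by the gradient flow of $\mu^{\nu(p)}$, so convexity gives
\[
h(\psi_t(p))-h(p)\ge\big\langle\mu(\psi_t(p))-\mu(p),\,\nu(p)\big\rangle\ge0 .
\]
Hence if $\psi_t(p)$ stays in a compact set, so do $\mu(p)$, $\nu(p)$ and $p=\Phi_{it\nu(p)}\psi_t(p)$.

Without completeness there may be no biholomorphism at all. Take $M=\{1<|z|<2\}\subset\CC$, $\mu=|z|^2/2$ and $\varphi(x)=x^2/2$. Then $z^t=ze^{t|z|^2/2}$ identifies $(M,J_t)$ with an annulus whose radii have ratio $2e^{3t/2}$.
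\end{remark}

\subsection{Degeneration of $\shP_t$ to $\Pmix$}
Here $M$ need not be compact.

\begin{theorem}\label{thm-lim}
At every $p\in M$ we have $\lim_{t\to\infty}(\shP_t)_p=(\Pmix)_p$ in the Lagrangian Grassmannian of $T_pM\otimes\CC$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-N}, $N$ maps $(\shP_J)_p$ onto $(\shI)_p$ with kernel $(\shP_J\cap\shD)_p$. Choose a basis $v_1,\dots,v_m$ of $(\shP_J)_p$ such that $v_{r+1},\dots,v_m$ span this kernel. Then $Nv_1,\dots,Nv_r$ is a basis of $(\shI)_p$. For $t>0$, the space $(\shP_t)_p=(1+itN)(\shP_J)_p$ has the basis
\[
Nv_1-\tfrac{i}{t}v_1,\ \dots,\ Nv_r-\tfrac{i}{t}v_r,\quad v_{r+1},\ \dots,\ v_m .
\]
As $t\to\infty$, it converges to a basis of $(\shI)_p\oplus(\shP_J\cap\shD)_p=(\Pmix)_p$.
\end{proof}

\begin{remark}
On $\check M$ the $v_j$ can be chosen as a smooth local frame, so there the convergence holds locally in every $C^k$, at the rate $O(1/t)$. Strict convexity has to be understood as in $(*)$, which is also how it is used in \cite{LW1}. Indeed, if $\Hess\varphi$ vanishes at $\mu(p)$, then $(\shP_t)_p=(\shP_J)_p$ for all $t$.
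\end{remark}

\end{document}
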